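# Deciding the Erdős–Graham density problem for critical affine semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_i(x)=a_ix+b_i$ be integer affine maps with $\sum 1/a_i=1$. Erdős and Graham asked when the orbit of an integer under such maps has positive density. We give necessary and sufficient conditions, and an algorithm that decides the question for every such system. The density is zero, whatever the $b_i$, if two slopes are coprime or if the largest slope occurs only once. If a certain polynomial formed from the slopes is irreducible, the density is positive exactly when the maps exactly cover a periodic set.

## 1. Introduction

A *critical system* is a list of maps $f_i(x)=a_ix+b_i$, $1\le i\le k$, with integers $a_i\ge2$, $b_i\ge0$ and
$$\frac1{a_1}+\dots+\frac1{a_k}=1 .$$
The *orbit* of a set $S$ of positive integers is the smallest set that contains $S$ and is closed under all $f_i$. Put
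$$a=\max a_i,\qquad A=a_1\cdots a_k,\qquad B=\max(1,b_1,\dots,b_k).$$

Erdős proved that orbits of finite sets have density zero when $\sum1/a_i<1$ (see [KR, L]). Erdős and Graham [EG, pp. 22–23] asked when the density is positive, and singled out the critical case.

### Previous results

- Crampin and Hilton showed that a semigroup relation between the maps forces density zero (see [L]).
- For equal slopes, Klarner [K1] related positive density to freeness. Konyagin, Protasov and Talambutsa [KPT] completed this case with a criterion obtained from a refinement equation. If all slopes are powers of one integer, orbits are recognized by finite automata [K3].
- Shamazov and Talambutsa [ST] proved that the density is positive if the progressions $f_i(\mathbb Z)$ partition $\mathbb Z$. For free critical systems they proved that an orbit has $\gg x/(\log x)^{(k-1)/2}$ elements up to $x$.
- Kalmynin [Ka] recently proved that Klarner's six free systems with slopes $2,3,6$ [K2] have density zero. His criterion requires that the slopes involve exactly two primes $p,q$, that one map is $p^Nx$ and all other slopes are divisible by $q$, and that two dynamical conditions hold. He also proved that the upper and lower densities of the orbit of a finite set vanish together, and that positive density yields a stationary measure with bounded density on $\prod_{p\mid A}\mathbb Z_p$.

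To our knowledge, no criterion or decision procedure was known for general slopes.

### New results

**Theorem 1.** *There is an algorithm which, given a critical system and a nonempty finite set $S$ of positive integers, decides whether the orbit of $S$ has positive lower density. If it does not, the orbit has density zero.*

Let $K=\prod_{p\mid A}\mathbb Z_p$, with Haar probability measure $\mu$. For a word $w=i_1\dots i_n$ write $f_w=f_{i_1}\circ\dots\circ f_{i_n}$. Define
$$F_n=\bigcup_{|w|=n}f_w(K),\qquad F=\bigcap_{n\ge0}F_n .$$

**Theorem 2.** *For a critical system the following are equivalent.*

(a) *The orbit of some finite set has positive upper density.*

(b) *The orbit of every positive integer has positive lower density.*

(c) *The orbit of $\{1,\dots,B\}$ contains an infinite arithmetic progression.*

(d) *There is a nonempty union $V\subset\mathbb Z$ of residue classes such that $f_1(V),\dots,f_k(V)$ are pairwise disjoint subsets of $V$.*

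(e) $\mu(F)>0$.

In this case we say that the system *has positive density*. Such systems share two classical properties of exact covering systems. Part (ii) below extends the Mirsky–Newman theorem.

**Theorem 3.** *Suppose that a critical system has positive density. Then:*

(i) *no two slopes are coprime;*

(ii) *the polynomial $c(z)=\sum_{i:\,a_i=a}z^{b_i}$ vanishes at a root of unity. In particular, the largest slope occurs at least twice.*

Thus every critical system with pairwise distinct slopes has density zero. This includes the slopes $2,3,6$ with arbitrary translations.

Let $\Lambda\cong\mathbb Z^d$ be the multiplicative group generated by the slopes. The *symbol* of the system is the element $\sigma=1-\sum_i[a_i]$ of the Laurent polynomial ring $\mathbb Q[\Lambda]$.

**Theorem 4.** *Suppose that $\sigma$ is irreducible. Then the system has positive density if and only if some nonempty periodic set $V\subset\mathbb Z$ is the disjoint union of $f_1(V),\dots,f_k(V)$. In that case $c(z)$ vanishes at a root of unity whose order is divisible by $a$.*

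The hypothesis holds, for example, when the different values among the slopes are multiplicatively independent, since $\sigma$ is then linear.

We do not treat the case $\sum1/a_i>1$, and we give no bound on the running time in Theorem 1.

### Method

The key idea of [KPT] is to turn the arithmetic question into the existence of an integrable solution of a refinement equation, and then to study the Fourier transform of that solution. We do this for unequal slopes, working on the group $K$ as in [Ka].

The Fourier transform is then no longer an infinite product. In place of the product formula, we show that the solution satisfies a second functional equation (§4). Comparing the two equations gives a computable lower bound for $\mu(F)$ whenever $\mu(F)>0$ (§5), so density zero can be detected in finite time. The second equation also gives a finite certificate of positive density (§6).

## 2. The refinement equation

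Write $f_w(x)=a_wx+b_w$. Then $0\le b_w<Ba_w$. We call $1/a_w$ the *weight* of $w$. On words of a given length the weights form a probability distribution with independent letters.

Each $f_w$ is an open injection of $K$, and $\mu(f_w(E))=\mu(E)/a_w$. The sets $F_n$ decrease, and $F_n$ is a union of cosets of $A^nK$. The set $F$ is compact and satisfies $F=\bigcup_if_i(F)$. Put
$$\lambda=\mu(F),\qquad h=\mathbf 1_F .$$
The sets $f_w(F)$ with $|w|=n$ cover $F$, and their measures add up to $\lambda$. Hence their pairwise intersections are null.

Let $\Lambda^+$ be the multiplicative monoid generated by the slopes. For a function $\varphi$ on $K$ or on $\mathbb Z$, and $m\in\Lambda^+$, put
$$(z\varphi)(x)=\varphi(x-1),\qquad (M_m\varphi)(x)=\varphi(x/m),$$
where the last value is $0$ if $m$ does not divide $x$. This defines an action of the ring $R$ of finite sums
$$T=\sum_{m\in\Lambda^+}p_m(z)M_m,\qquad p_m\in\mathbb C[z^{\pm1}],$$
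with the rules $M_lM_m=M_{lm}$ and $M_mp(z)=p(z^m)M_m$.

The $m$ with $p_m\ne0$ are the *multipliers* of $T$. The largest is denoted by $\deg T$, and its $p_m$ is the *leading coefficient*. Comparing leading terms shows that $R$ has no zero divisors. Let $R_{\mathbb Q}$ be the subring with rational coefficients.

In $L^\infty(K)$ we have the refinement equation
$$Qh=0,\qquad Q=1-\sum_iz^{b_i}M_{a_i}. \tag{1}$$

The characters of $K$ are $x\mapsto\zeta^x$, where $\zeta$ is a root of unity whose order divides a power of $A$. With $\widehat\varphi(\zeta)=\int\varphi(x)\zeta^x\,d\mu$, we have
$$\widehat{T\varphi}(\zeta)=\sum_m\frac{p_m(\zeta)}{m}\,\widehat\varphi(\zeta^m). \tag{2}$$
Let $\mathcal L\subset L^\infty(K)$ be the $R$-submodule of locally constant functions. These are exactly the functions with finitely many nonzero Fourier coefficients.

## 3. Positive measure forces an interior point

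The next result is an analogue of theorems of Schief [S] for similarities and of Lagarias and Wang [LW] for maps with a common linear part. Here different maps may contract different coordinates of $K$.

**Proposition 5.** *If $\lambda>0$, then $f_u(K)\subset F$ for some word $u$. Moreover, $F$ contains clopen sets of measure arbitrarily close to $\lambda$.*

*Proof.* **Step 1.** Put $D_r=\bigcup_{i\ne j}\bigl(f_i(F)\cap f_j(F_r)\bigr)$. We claim that
$$\sum_{r\ge0}\mu(D_r)\le1. \tag{3}$$
Fix $n$. Almost every $x\in F$ lies in $f_w(F)$ for exactly one word $w$ of length $n$. Suppose that such an $x$ lies in $f_v(D_{n-l-1})$, where $|v|=l<n$. Then $v$ is a prefix of $w$, and $x\in f_{w'}(K)$ for a word $w'$ of length $n$ that first differs from $w$ in position $l+1$. Different $l$ give different $w'$. So, almost everywhere,
$$\sum_{l<n}\ \sum_{|v|=l}\mathbf 1_{f_v(D_{n-l-1})}\le\sum_{|w'|=n}\mathbf 1_{f_{w'}(K)} .$$
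Integrating gives $\sum_{r<n}\mu(D_r)\le1$, which proves (3).

**Step 2.** Call a word $w$ of length $n\ge1$ *bad* if $f_w(K)$ meets $f_j(F_{n-1})$ for some $j$ different from the first letter of $w$. Let $\beta_n$ be the total weight of the bad words of length $n$.

Put $r=\lfloor n/(2a)\rfloor$. Suppose that $w$ is bad and contains every letter more than $r$ times. Then $A^{r+1}\mid a_w$. The coset $f_w(K)$ meets $f_j(F_r)$, which is a union of cosets of $A^{r+1}K$. So $f_w(K)\subset f_j(F_r)$, and $f_w(F)\subset D_r$. Such words therefore have total weight at most $\mu(D_r)/\lambda$.

The words in which some letter occurs at most $r$ times have exponentially small total weight, by Hoeffding's inequality. Together with (3), this gives $\sum_n\beta_n<\infty$.

**Step 3.** Choose $N\ge1$ with $\sum_{n>N}\beta_n<1/2$. Call a word of length $n>N$ *good* if it has no bad suffix of length greater than $N$. The good words of length $n$ have total weight at least $1/2$.

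Let $w=vu$ be good, with $|u|=N$. If $|w'|=n$ and $f_{w'}(K)$ meets $f_w(K)$, then $w'$ begins with $v$. Otherwise, cancelling the common prefix would give a bad suffix of $w$ of length greater than $N$. This has two consequences.

- Each point lies in $f_w(K)$ for at most $k^N$ good words $w$ of length $n$.
- We have $F\cap f_w(K)\subset f_v(F)$, and hence $f_v\bigl(f_u(K)\setminus F\bigr)\subset f_w(K)\setminus F$.

Let $\eta=\min_{|u|=N}\mu(f_u(K)\setminus F)$. Summing over good words gives
$$\eta/2\le k^N\mu(F_n\setminus F).$$
The right side tends to $0$, so $\eta=0$. An open null set is empty, so $f_u(K)\subset F$ for some $u$.

Finally, $f_w(K)\subset F$ whenever $w$ contains $u$ as a block. The other words of length $n$ have total weight tending to $0$. This proves the last assertion. ∎

If $\lambda>0$, the interior $U$ of $F$ is thus nonempty. The open sets $f_i(U)$ lie in $F$ and have null intersections. Therefore
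$$f_1(U),\dots,f_k(U)\ \text{ are pairwise disjoint subsets of }U. \tag{4}$$

*Proof of Theorem 2.* Each of (b) and (c) implies (a).

(a)⇒(e). All but finitely many elements of the orbit lie in $F_n\cap\mathbb Z$. This set has density $\mu(F_n)$, and $\mu(F_n)\to\lambda$.

(e)⇒(d). Take $V=U\cap\mathbb Z$ and use (4).

(d)⇒(a). Let $s\in V$ be positive. Suppose that $f_w(s)=f_{w'}(s)$. By disjointness we may cancel first letters until one word is empty. The other is then empty too, because $f_i(x)>x$ for $x\ge1$. So $w\mapsto f_w(s)$ is injective.

For $t\ge1$, consider the words with $a_w>t$ whose proper prefixes all have slope at most $t$. Their weights sum to $1$, so there are at least $t$ of them. Each satisfies $f_w(s)\le at(s+B)$. Hence the orbit of $s$ has positive lower density.

(e)⇒(b). The orbit of $s\ge1$ contains the positive integer $f_u(s)\in U$. Apply the preceding argument to it.

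(e)⇒(c). Let $n>B$ be an integer in $F$. Then $n=f_i(y)$ with $y\in F$, and $y$ is an integer with $0<y<n$. By induction, the orbit of $\{1,\dots,B\}$ contains all positive integers in $F$. These include the positive elements of $f_u(\mathbb Z)$. ∎

## 4. A second functional equation

**Proposition 6.** *If $\lambda>0$, there is $P\in R_{\mathbb Q}$ with $Ph=\mathbf 1$.*

The proof is an argument of Artin–Rees type at the point $z=1$.

*Proof.* It suffices to find $P\in R$. Indeed, the functions $z^jM_mh$ take only the values $0$ and $1$. So we may afterwards apply to the coefficients of $P$ any $\mathbb Q$-linear map $\mathbb C\to\mathbb Q$ that fixes $1$.

By Proposition 5, $F$ contains a coset of $qK$, where $q=a_u$. For $\zeta^q=1$ put $h_\zeta(x)=\zeta^xh(x)$, and let $\mathcal N=\sum_\zeta Rh_\zeta$. The indicator of that coset is a linear combination of the $h_\zeta$. Adding its translates shows that $\mathbf 1\in\mathcal N$. By (1),
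$$h_\zeta=\sum_i\zeta^{b_i}z^{b_i}M_{a_i}h_{\zeta^{a_i}}. \tag{5}$$

Let $O$ be the ring of rational functions in $z$ that are regular at $1$. Put $t=z-1$ and $R_O=\bigoplus_mOM_m$. We have
$$M_mt=(1+z+\dots+z^{m-1})\,tM_m, \tag{6}$$
and the bracket is a unit of $O$. In particular $tR_O=R_Ot$.

The ring $R_O$ is left Noetherian. To see this, attach to a nonzero element the pair consisting of its degree and the order of vanishing at $1$ of its leading coefficient. Order these pairs by divisibility within $\Lambda^+$ in the first entry and by size in the second. By Dickson's lemma, the pairs coming from a left ideal have finitely many minimal members. Elements realizing them generate the ideal, by cancellation of leading terms and induction on the degree.

Consider the finitely generated $R_O$-module
$$\mathcal M=O\otimes_{\mathbb C[z^{\pm1}]}(\mathcal N/Rh),$$
with $M_m(g\otimes x)=g(z^m)\otimes M_mx$. Let $y\in\mathcal M$ be the image of $\mathbf 1$. If $y=0$, then $g(z)\mathbf 1\in Rh$ for some polynomial $g$ with $g(1)\neq0$. Since $g(z)\mathbf 1=g(1)\mathbf 1$, we are done. So suppose that $y\ne0$.

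By (6), the kernels of $t^n$ on $\mathcal M$ are submodules. Hence $\ker t^n=\ker t^{n+1}$ for some $n$. If $y=t^nx$, then $t^{n+1}x=ty=0$, which forces $y=0$. So $y\notin t^n\mathcal M$, and there is $j\ge0$ such that $y$ defines a nonzero class $\bar y$ in
$$\mathcal M_j=t^j\mathcal M/t^{j+1}\mathcal M .$$

On $\mathcal M_j$ the operator $z$ acts as $1$. As a module over the commutative algebra generated by the $M_m$, it is generated by the classes $v_\zeta$ of $t^jh_\zeta$. By (5) and (6),
$$v_1=0,\qquad v_\zeta=\sum_i\zeta^{b_i}a_i^{-j}M_{a_i}v_{\zeta^{a_i}}\quad(\zeta\ne1).$$
The determinant of this square system annihilates $\mathcal M_j$, by the adjugate identity.

The identity $(1+z+\dots+z^{m-1})M_m\mathbf 1=\mathbf 1$ gives $M_m\bar y=\bar y/m$. So the determinant vanishes when each $M_m$ is replaced by $1/m$. There are thus complex numbers $x_\zeta$, not all zero, with
$$x_1=0,\qquad x_\zeta=\sum_i\zeta^{b_i}a_i^{-j-1}x_{\zeta^{a_i}} .$$
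Iterating $n$ times gives
$$|x_\zeta|\le\max_{\zeta'}|x_{\zeta'}|\sum_{|w|=n,\ q\nmid a_w}\frac1{a_w}.$$
The sum tends to $0$, because $q$ divides a power of $A$. So all $x_\zeta$ vanish, a contradiction. ∎

## 5. A computable gap

We have no a priori bound on the operator $P$ of Proposition 6. In the next proof it serves only to show that certain poles are removable. The final estimates involve $Q$ alone.

Let $\Xi$ be the set of positive rationals whose denominators divide a power of $A$. For $\xi\in\Xi$ put
$$\gamma(\xi)=\begin{cases}\widehat h(e^{2\pi i\xi}),&\xi<1,\\ 0,&\xi\ge1.\end{cases}$$
By Parseval's identity, $\|\gamma\|^2\le\lambda$ in $\ell^2(\Xi)$.

**Proposition 7.** *From a critical system one can compute rationals $r\in(0,1)$ and $C>0$ such that, if $\lambda>0$, then*
$$\sum_{\xi\in\Xi}\xi^{-2r}|\gamma(\xi)|^2\le C^2\lambda .$$

*Proof.* **Step 1: freezing the coefficients.** Let $T=\sum p_mM_m$ be either $Q$ or $P$. Define
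$$\varepsilon_T(\xi)=\sum_m\frac{p_m(1)}m\,\gamma(m\xi).$$
This vanishes for $\xi\ge1$. Since $Th$ is constant, (2) gives, for $\xi<1/\deg T$,
$$\varepsilon_T(\xi)=\sum_m\frac{p_m(1)-p_m(e^{2\pi i\xi})}m\,\gamma(m\xi).$$
So $|\varepsilon_T(\xi)|\ll_T\xi\sum_m|\gamma(m\xi)|$, where the sum is over the multipliers of $T$. The same bound is trivial for $\xi\ge1/\deg T$. Hence
$$\|\xi^{-1}\varepsilon_T\|\le C_T\sqrt\lambda, \tag{7}$$
where $C_Q$ is computable from the system.

**Step 2: a multiplicative Fourier transform.** Compute an isomorphism $\ell:\Lambda\to\mathbb Z^d$. The group $\Lambda$ acts freely on $\Xi$ by multiplication. Let $\Xi_0$ be a set of orbit representatives, and give $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ its Haar probability measure. The formula
$$(\mathcal F\psi)(\xi_0,\theta)=\sum_{m\in\Lambda}\psi(m\xi_0)e^{-i\theta\cdot\ell(m)}$$
defines a unitary map $\ell^2(\Xi)\to L^2(\Xi_0\times\mathbb T^d)$. Put
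$$E_T(s)=\mathcal F(\xi^{-s}\varepsilon_T),\qquad \sigma_T(\theta,s)=\sum_mp_m(1)\,m^{s-1}e^{i\theta\cdot\ell(m)} .$$
By (7), $E_T$ is a holomorphic $L^2$-valued function on $\operatorname{Re}s<1$, with norm at most $C_T\sqrt\lambda$. For $\operatorname{Re}s<0$ the definitions give
$$E_T(s)=\sigma_T(\cdot,s)\,\mathcal F(\xi^{-s}\gamma). \tag{8}$$
By analytic continuation,
$$\sigma_PE_Q=\sigma_QE_P\qquad(\operatorname{Re}s<1). \tag{9}$$

Expand $E_T(s)=\sum_nE_{T,n}s^n$. Cauchy's estimate gives $\|E_{T,n}\|\le C_T\sqrt\lambda$. So the function $E_T^*=\sum_n2^{-n}|E_{T,n}|$ has norm at most $2C_T\sqrt\lambda$.

For almost every $(\xi_0,\theta)$, the series therefore defines a scalar holomorphic function on $|s|<1/2$, bounded by $E_T^*(\xi_0,\theta)$. Comparing Taylor coefficients shows that (9) holds for these scalar functions, for almost every $(\xi_0,\theta)$.

**Step 3: the zeros of $\sigma_Q$.** We have
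$$\sigma_Q(\theta,s)=1-\sum_ja_j^{s-1}e^{i\theta\cdot\ell(a_j)} .$$
The vectors $\ell(a_j)$ generate $\mathbb Z^d$, so $\sigma_Q(\theta,0)=0$ only for $\theta=0$. Also $\sigma_Q(0,s)=-Hs+O(s^2)$, where $H=\sum_ja_j^{-1}\log a_j>0$.

Choose $\rho\in(0,1/2)$ and then $\rho'\in(0,1)$ so small that
$$|\sigma_Q(\theta,s)+Hs|\le H\rho/2\qquad(|s|=\rho,\ |\theta|\le\rho').$$
Next choose $\kappa>0$ and $0<r<\rho/2$ such that
$$|\sigma_Q(\theta,s)|\ge\kappa\qquad(|s|\le2r,\ |\theta|\ge\rho').$$
Here $|\theta|$ is the distance to $0$ in $\mathbb T^d$. All four constants can be computed as rationals, since $\sigma_Q$ is explicit and has explicit derivative bounds on compact sets.

Let $|\theta|<\rho'$. By Rouché's theorem, $\sigma_Q(\theta,\cdot)$ has exactly one zero $s(\theta)$ in $|s|<\rho$, and this zero is simple. It is a real-analytic function of $\theta$, and $s(0)=0$.

Integrating $Ph=\mathbf 1$ gives $\sigma_P(0,0)=1/\lambda\ne0$. So the real-analytic function $\theta\mapsto\sigma_P(\theta,s(\theta))$ is nonzero almost everywhere in the ball $|\theta|<\rho'$. By (9), for almost every $(\xi_0,\theta)$ with $|\theta|<\rho'$, the function $E_Q$ vanishes at $s(\theta)$.

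**Step 4: division.** For almost every $(\xi_0,\theta)$, the quotient $G=E_Q/\sigma_Q$ is now holomorphic on $|s|<2r$. It satisfies
$$|G|\le C_1E_Q^*,\qquad C_1=\max\Bigl(\frac2{H\rho},\frac1\kappa\Bigr).$$
For $|\theta|<\rho'$ this follows from the maximum principle on $|s|\le\rho$. For the other $\theta$ it is immediate.

By this domination, each coordinate of $\mathcal F^{-1}G(s)$ is holomorphic on $|s|<2r$. For $\operatorname{Re}s<0$ we have $\sigma_Q\ne0$, and (8) shows that the coordinate at $\xi$ is $\xi^{-s}\gamma(\xi)$. The same formula then holds on the whole disc. Taking $s=r$ gives
$$\|\xi^{-r}\gamma\|\le2C_1C_Q\sqrt\lambda . \qquad ∎$$

**Proposition 8.** *From a critical system one can compute a rational $\lambda_0>0$ such that either $\lambda=0$ or $\lambda\ge\lambda_0$.*

*Proof.* Suppose that $\lambda>0$, and put $S_N(x)=\sum_{j=0}^{N-1}h(x+j)$. For $0<\xi\le1/2$,
$$\Bigl|\sum_{j=0}^{N-1}e^{2\pi ij\xi}\Bigr|\le\min(N,1/\xi)\le N^{1-r}\xi^{-r}.$$
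Also $|\gamma(1-\xi)|=|\gamma(\xi)|$, because $h$ is real. Parseval's identity and Proposition 7 give
$$\int(S_N-N\lambda)^2\,d\mu\le2C^2N^{2-2r}\lambda . \tag{10}$$

As in [ST], we now use many words with a common slope. The words of length $n$ have at most $(n+1)^{k-1}$ different slopes. So some $m\ge2^n$ is the slope of $W\ge m/(n+1)^{k-1}$ of these words. Their translations $b_w\in[0,Bm)$ are distinct, since the sets $f_w(F)$ have positive measure and null intersections.

Take $N=(B+1)m$. Let $x=my-j$ with $y\in F$ and $0\le j<m$. Then $x+j+b_w=f_w(y)\in F$ for each of the $W$ words, so $S_N(x)\ge W$. The $m$ sets $mF-j$ are disjoint, and their union has measure $\lambda$. By (10),
$$\lambda\,\max(W-N\lambda,0)^2\le2C^2N^{2-2r}\lambda .$$
The factor $\lambda$ cancels, and we obtain
$$\lambda\ \ge\ \frac WN-2CN^{-r}\ \ge\ \frac1{(B+1)(n+1)^{k-1}}-2C\,2^{-rn}.$$
Find $n$ for which the right side is positive, and let $\lambda_0$ be a smaller positive rational. ∎

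## 6. The algorithm

**Lemma 9.** *For nonzero $X\in R_{\mathbb Q}$ one can compute an integer $L(X)\ge0$ with the following property. If $v:\mathbb Z\to\mathbb R$ satisfies $Xv=0$ and vanishes on $[-L(X),L(X)]$, then $v=0$. In particular, the solutions of $Xv=0$ form a finite-dimensional space.*

*Proof.* The equation has the form $\sum c_{m,j}\,v((n-j)/m)=0$. Let $m_0$ be the least multiplier, and let $j_0$ be the least $j$ with $c_{m_0,j}\ne0$. At $n=m_0y+j_0$, the equation expresses $v(y)$ through values at the other points $(m_0y+j_0-j)/m$. These lie in $(0,y)$ once $y$ exceeds a computable bound. For negative $y$, use the greatest $j$ instead. Now induct on $|y|$. ∎

Let $\mathcal I$ be the space of real $\varphi\in L^\infty(K)$ that are Riemann integrable in the following sense. For every $\epsilon>0$ there are locally constant $\varphi^\pm$ with $\varphi^-\le\varphi\le\varphi^+$ almost everywhere and $\int(\varphi^+-\varphi^-)\,d\mu<\epsilon$. This space is an $R_{\mathbb Q}$-module. If $\lambda>0$, it contains $h$, by Proposition 5 and the inclusions $F\subset F_n$.

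**Lemma 10.** *There is an injective linear map $\iota:\mathcal I\to\mathbb R^{\mathbb Z}$ that commutes with $R_{\mathbb Q}$ and satisfies $\iota\mathbf 1=\mathbf 1$.*

*Proof.* Let $\operatorname{LIM}$ be an invariant mean on the commutative monoid $\Lambda^+$. Put
$$(\iota\varphi)(n)=\operatorname*{LIM}_m\ m\int_{n+mK}\varphi\,d\mu .$$
This map is positive and commutes with $z$. The average of $M_l\varphi$ over $n+lmK$ equals the average of $\varphi$ over $n/l+mK$ if $l\mid n$, and is $0$ otherwise. By invariance of the mean, $\iota$ commutes with $M_l$.

Invariance also shows that $\iota$ sends a locally constant function to its restriction to $\mathbb Z$. If $\iota\varphi=0$, then $\varphi^-\le0\le\varphi^+$ on $\mathbb Z$, and hence on $K$. So $\|\varphi\|_1<\epsilon$ for every $\epsilon>0$. ∎

**Proposition 11.** *We have $\lambda>0$ if and only if there are $v:\mathbb Z\to\mathbb Q$ and $P\in R_{\mathbb Q}$ with $Qv=0$ and $Pv=\mathbf 1$.*

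*Proof.* If $\lambda>0$, take $P$ from Proposition 6. The real sequence $\iota h$ satisfies both equations. Apply to its values a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ that fixes $1$.

Conversely, iterating $Qv=0$ shows that the support of $v$ lies in every $F_n$, and hence in $F$. Then $Pv=\mathbf 1$ shows that finitely many sets $mF+j$ cover $\mathbb Z$. They are closed, so they cover $K$. Thus $\lambda>0$. ∎

To check $Pv=\mathbf 1$ in finite time we use common left multiples, in the spirit of the Harju–Karhumäki equivalence test for multitape automata [HK].

**Lemma 12.** *For every $T\in R_{\mathbb Q}$ there are $X,Y\in R_{\mathbb Q}$ with $X\neq0$ and $XT=YQ$.*

*Proof.* Let $\Lambda_n$ be the set of products of at most $n$ slopes. Choose $n_0$ such that $\Lambda_{n_0}$ contains the multipliers of $T$ and $Q$. Since $|\Lambda_n|$ grows at most polynomially, $|\Lambda_{n+n_0}|<2|\Lambda_n|$ for some $n$.

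Restrict the map $(X,Y)\mapsto XT-YQ$ to operators with multipliers in $\Lambda_n$. It is a linear map of free left $\mathbb Q[z^{\pm1}]$-modules, from rank $2|\Lambda_n|$ to rank $|\Lambda_{n+n_0}|$. So its kernel contains a nonzero pair. In that pair $X\ne0$, since $R$ has no zero divisors. ∎

*Proof of Theorem 1.* By Theorem 2, it suffices to decide whether $\lambda>0$.

The equation $Qv=0$ reads $v(n)=\sum_iv((n-b_i)/a_i)$. For $|n|\le B$, all arguments on the right lie in $[-B,B]$. For $|n|>B$, they are smaller than $n$ in absolute value. So the rational solutions $v$ correspond to the rational solutions of a finite linear system on $[-B,B]$. They can be enumerated, and each is a computable sequence.

Run the following two searches in parallel.

1. Compute $\lambda_0$ from Proposition 8, and then the rationals $\mu(F_1),\mu(F_2),\dots$. If one is less than $\lambda_0$, answer "density zero".
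2. Enumerate the rational solutions $v$ of $Qv=0$ together with the triples $P,X,Y\in R_{\mathbb Q}$ such that $X\ne0$ and $X(z-1)P=YQ$. If $(Pv)(n)=1$ for all $|n|\le L(X)+1$, answer "positive density".

Since $\mu(F_n)$ decreases to $\lambda$, Proposition 8 shows that the first search stops exactly when $\lambda=0$.

If $\lambda>0$, the second search stops, by Proposition 11 and Lemma 12. Conversely, suppose that it stops. The sequence $y=(z-1)Pv$ satisfies $Xy=YQv=0$ and vanishes on $[-L(X),L(X)]$. By Lemma 9, $y=0$. So $Pv=\mathbf 1$, and $\lambda>0$ by Proposition 11.

Thus exactly one search stops, and its answer is correct. ∎

## 7. Proof of Theorem 3

**(i)** Suppose that $\gcd(a_1,a_2)=1$. Let $x_1,x_2\in\mathbb Q$ be the fixed points of $f_1,f_2$. If $x_1=x_2$, the two maps commute, which contradicts (4). So $\delta=x_2-x_1\ne0$.

Write $K=K'\times K''$ with $K'=\prod_{p\mid a_2}\mathbb Z_p$. Then $x_2=b_2/(1-a_2)\in K'$. Let $U'$ be the projection of $U$ to $K'$.

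For each $p\mid a_2$, the order of $a_1$ modulo $p^n$ is divisible by $p^{n-O(1)}$. So $a_1$ generates a subgroup of bounded index in the units modulo $\prod_{p\mid a_2}p^n$. The closure of $\{a_1^{-n}:n\ge1\}$ is therefore an open subgroup of the units of $K'$.

For large $j$, this subgroup contains the nonempty open set $1+a_2^j(U'-x_2)/\delta$. Hence there are $n\ge1$ and $y=(y',y'')\in U$ with
$$a_2^j(y'-x_2)=\delta(a_1^{-n}-1).$$
This says that $f_1^nf_2^j(y')=x_2$. So the point $x=f_1^nf_2^j(y)\in f_1(U)$ has first coordinate $x_2$.

The map $f_2$ fixes that coordinate and permutes every finite quotient of $K''$. So $f_2^l(x)$ lies in the neighbourhood $f_1(U)$ of $x$ for some $l\ge1$. It also lies in $f_2(U)$, contradicting (4).

**(ii)** Consider the left ideal
$$J=\{T\in R:\ Th\in\mathcal L\}.$$
Call $(T,\zeta)$ *admissible* if $T\in J$ and $\widehat{Th}(\zeta)\ne0$. By Proposition 6, $(P,1)$ is admissible.

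*Claim: the ratio $\operatorname{ord}\zeta/\deg T$ is bounded over admissible pairs.*

By Dickson's lemma, there are finitely many nonzero $G_j\in J$ such that every nonzero element of $J$ has degree $l\deg G_j$ for some $j$ and some $l\in\Lambda^+$. Let $g_j$ be the leading coefficient of $G_j$. Only finitely many frequencies $\zeta$ satisfy $g_j(\zeta)=0$ or $\widehat{G_jh}(\zeta)\ne0$ for some $j$. Let $C_0$ bound their orders.

Suppose that $(T,\zeta)$ is admissible with $\operatorname{ord}\zeta>C_0\deg T$, and take such a pair with $\deg T$ minimal. Write $\deg T=l\deg G_j$, and let $p$ be the leading coefficient of $T$. In
$$T'=g_j(z^l)T-p(z)M_lG_j\in J$$
the leading terms cancel. Since $\operatorname{ord}(\zeta^l)>C_0$, formula (2) gives
$$\widehat{T'h}(\zeta)=g_j(\zeta^l)\,\widehat{Th}(\zeta)\ne0 .$$
This contradicts minimality and proves the claim.

Now suppose that $c$ vanishes at no root of unity. Write (1) as
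$$c(z)M_ah=Q'h,\qquad Q'=1-\sum_{a_i<a}z^{b_i}M_{a_i},\qquad \deg Q'<a .$$
Let $(T,\zeta)$ be admissible, with $T=\sum p_mM_m$. With $l$ and $m$ running over the multipliers of $T$, put
$$T^*=\sum_mp_m(z^a)\prod_{l\ne m}c(z^l)\;M_mQ' .$$
Then $\deg T^*\le\deg Q'\cdot\deg T$, and
$$T^*h=\prod_lc(z^l)\;M_aTh\in\mathcal L .$$
Choose $\omega$ with $\omega^a=\zeta$ and $\operatorname{ord}\omega=a\operatorname{ord}\zeta$. By (2),
$$\widehat{T^*h}(\omega)=\frac1a\prod_lc(\omega^l)\;\widehat{Th}(\zeta)\ne0 .$$
So $(T^*,\omega)$ is admissible, and its ratio is at least $a/\deg Q'>1$ times that of $(T,\zeta)$. Iterating contradicts the claim. ∎

## 8. Proof of Theorem 4

A periodic set $V$ as in the statement gives positive density, by Theorem 2(d). Conversely, let $\lambda>0$ and let $\sigma$ be irreducible. We show that $h\in\mathcal L$. Fix a prime $p\mid A$.

**Step 1: some nonzero $T\in R_{\mathbb Q}$, whose multipliers all have the same $p$-adic valuation, satisfies $Th=0$.**

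Setting $z=1$ and $M_m=[m]$ gives a ring homomorphism $T\mapsto\overline T$ from $R_{\mathbb Q}$ to $\mathbb Q[\Lambda]$, with $\overline Q=\sigma$. The evaluation $[m]\mapsto1/m$ sends $\sigma$ to $0$ and $\overline P$ to $1/\lambda$. So the prime element $\sigma$ does not divide $\overline P$.

Identify $\Lambda$ with $\mathbb Z^d$, and let $I_n=[-n,n]^d\cap\mathbb Z^d$. Choose $n_0$ such that $I_{n_0}$ contains the multipliers of $P$. Let $e_j$ be the width of the support of $\sigma$ in coordinate $j$, and let $n$ be large.

The multiples of $\sigma$ supported in $I_n$ have a basis of $\prod_j(2n+1-e_j)$ elements of the form $[m]\sigma$. Their codimension in $\mathbb Q^{I_n}$ is
$$\Delta(n)=(2n+1)^d-\prod_j(2n+1-e_j),$$
a polynomial in $n$ of degree at most $d-1$.

Choose $\Delta(n-n_0)$ monomials $[m']$, with $m'\in I_{n-n_0}$, that are linearly independent modulo $\sigma$. The products $[m']\overline P$ remain independent modulo $\sigma$. Choose $m_*$ with $m_*I_n\subset\Lambda^+$. The operators $M_{m_*m}Q$ and $M_{m_*m'}P$ lie in $J$, and their multipliers lie in $m_*I_n$.

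The coefficient vectors of these operators are independent at $z=1$, hence independent over $\mathbb Q(z)$. They span a subspace of $\mathbb Q(z)^{m_*I_n}$ of codimension
$$\Delta(n)-\Delta(n-n_0)=o(n^{d-1}).$$
This codimension is $0$ if $d=1$.

The $p$-adic valuation takes $O(n)$ values on $m_*I_n$, so it is constant on a subset of size $\gg n^{d-1}$. For large $n$, the span contains a nonzero vector supported on that subset. Clearing denominators gives a nonzero $T_0\in J\cap R_{\mathbb Q}$ with multipliers in the subset. Take $T=(z^q-1)T_0$, where $q$ is a period of $T_0h$.

**Step 2: $h$ is locally constant.** Let $e$ be the common valuation of the multipliers of $T$. For $j\ge1$, let $\Pi_j$ be the projection onto the frequencies whose order has $p$-adic valuation exactly $j$. It is the difference of the averaging operators over the subgroups $p^j\mathbb Z_p$ and $p^{j-1}\mathbb Z_p$ of $K$. So it preserves $\mathcal I$. By (2),
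$$T\,\Pi_jh=\Pi_{j+e}\,Th=0 .$$

By Lemmas 9 and 10, the kernel of $T$ in $\mathcal I$ is finite-dimensional. The functions $\Pi_jh$ are orthogonal, so only finitely many are nonzero. This holds for every $p\mid A$, so $h\in\mathcal L$.

Thus $h$ agrees almost everywhere with the indicator of a nonempty clopen set. That indicator satisfies (1) everywhere. Its restriction to $\mathbb Z$ is the indicator of the required set $V$.

**Step 3: the zero of $c$.** Formula (2) also holds for periodic functions on $\mathbb Z$, with mean values in place of integrals and with all roots of unity as frequencies. Let $\zeta$ have the largest order $q$ among the frequencies of $\mathbf 1_V$. Choose $\omega$ of order $aq$ with $\omega^a=\zeta$. Then $\omega$, and every $\omega^{a_i}$ with $a_i<a$, has order greater than $q$. So $\widehat{Q\mathbf 1_V}(\omega)=0$ reduces to $c(\omega)=0$. ∎

**Examples.** For distinct primes $p,q$, consider Kalmynin's system $px,\ pqx+q,\dots,pqx+pq-1$ from [Ka]. Its symbol is linear, and every root of unity at which $c$ vanishes has order dividing $(p-1)q$. So Theorem 4 recovers his result that its density is zero.

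Irreducibility cannot be dropped from Theorem 4. The system $2x,\ 4x+2,\ 4x+3$ has symbol $(1+[2])(1-2[2])$. In the variable $y=x+1$ its maps are $2y-1,\ 4y-1,\ 4y$. The set consisting of $0$ and the $2$-adic integers of even valuation is the union of its three images, so $\lambda>0$. But $c(z)=z^2+z^3$ has no zero of order divisible by $4$. By Step 3, no nonempty periodic set is exactly covered.
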